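\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\title[Positively curved generalized Finsler structures]{The topology of positively curved generalized Finsler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalized Finsler structure, in the sense of Bryant, is a coframe on a three-manifold satisfying Cartan's structure equations for a Finsler surface. We solve the existence problem on closed manifolds: every closed oriented three-manifold carries such a structure, and its flag curvature can be taken everywhere positive. We also realize in this way every overtwisted contact structure with zero Euler class and large enough $d_3$-invariant. Finally, we show that the Euler class is not the only obstruction for a given contact structure: infinitely many Stein fillable homology spheres are not realized, whatever the curvature.
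\end{abstract}

\maketitle

\section{Introduction}

The unit tangent bundle of an oriented Finsler surface carries a canonical coframe $(\omega_1,\omega_2,\omega_3)$, which satisfies Cartan's structure equations:
\begin{equation}\label{eq:cartan}
\begin{cases}
d\omega_1=\omega_3\wedge\omega_2,\\
d\omega_2=\omega_1\wedge\omega_3-I\,\omega_2\wedge\omega_3,\\
d\omega_3=-K\,\omega_1\wedge\omega_2-J\,\omega_2\wedge\omega_3.
\end{cases}
\end{equation}
The functions $I$, $J$ and $K$ are the Cartan scalar, the Landsberg scalar and the flag curvature. To separate the local and global aspects of the theory, Bryant \cite{B1,B2} proposed to forget the surface. A \textbf{generalized Finsler structure} on a three-manifold $M$ is any coframe that satisfies \eqref{eq:cartan} for some functions $I,J,K$. The form $\omega_1$ is then a contact form, whose Reeb flow plays the role of the geodesic flow. In particular $M$ is oriented by $\omega_1\wedge d\omega_1$, and the coframe induces a spin structure.

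On closed manifolds, the known results on the topology of $M$ concern constant curvature, and they are rigidity results. Sabau, Shibuya and Pitis \cite{SSP} related the case $K=1$ to taut contact circles. By the classification of Geiges and Gonzalo \cite{GG1}, the manifold is then a quotient of one of three Lie groups. Recently, Ferreira, Miranda and Vicente \cite{FMV} proved that $K=0$ forces a torus bundle and that $K=-1$ forces a Seifert manifold. They also observed that every contact form belongs locally to a generalized Finsler structure.

This leaves two basic questions which, to our knowledge, have remained open. Which closed three-manifolds admit a generalized Finsler structure? And does $K>0$ restrict the topology, as it does for Finsler surfaces by the Bonnet--Myers theorem? Our main result answers both.

\begin{theorem}\label{main}
Every closed oriented three-manifold admits a generalized Finsler structure with $K>0$ everywhere. It can be chosen real analytic, and inducing the given orientation and any given spin structure.
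\end{theorem}

The signs in \eqref{eq:cartan} matter. These equations say that the Reeb field of $\omega_1$ is tangent to a second contact structure, $\ker\omega_2$, that induces the same orientation. If one asks instead for the opposite orientation, then by work of Hozoori \cite{Ho} the manifold carries an Anosov flow, and in particular it is aspherical.

For constants $x,y$, the form $\alpha=x\omega_2+y\omega_3$ satisfies
$$\alpha\wedge d\alpha=(x^2+Ky^2)\,\omega_1\wedge d\omega_1 .$$
Hence $K>0$ means exactly that $(\omega_2,\omega_3)$ is a contact circle. Geiges and Gonzalo \cite{GG2} proved that contact circles exist on every closed oriented three-manifold. Theorem \ref{main} gives a new proof and strengthens their result, since the common kernel of the circle is now spanned by a Reeb field.

In the second part of this work we prescribe the contact structure. We say that $\xi$ is \textbf{realized} by a generalized Finsler structure if $\xi=\ker\omega_1$. The plane bundle $\xi$ is then trivial, so its Euler class $e(\xi)$ vanishes and Gompf's invariant $d_3(\xi)$ is defined.

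\begin{theorem}\label{thm:ot}
For every closed oriented three-manifold $M$ there is a number $d(M)$ with the following property. Every positive overtwisted contact structure $\xi$ with $e(\xi)=0$ and $d_3(\xi)\geq d(M)$ is realized by a generalized Finsler structure with $K>0$.
\end{theorem}

We do not decide the overtwisted structures with smaller $d_3$-invariant. For tight structures, we show that the vanishing of the Euler class is not sufficient.

\begin{theorem}\label{thm:obs}
Let $a_1,a_2,a_3\geq2$ be pairwise coprime. The canonical contact structure of the Brieskorn homology sphere $\Sigma(a_1,a_2,a_3)$ is realized by a generalized Finsler structure if and only if $\{a_1,a_2,a_3\}=\{2,3,5\}$.
\end{theorem}

To prove Theorem \ref{main}, we take an open book and make a frame of the contact structure spin fast as the pages turn. This gives $K>0$ away from the binding, but the frame no longer extends over the binding. The key step is to remove the excess of spinning by Lutz twists along circles that run against the binding, without losing the positivity of the curvature. The pieces are joined by torus invariant interpolations. This technique goes back to Lutz and Martinet (see \cite[Chapter 4]{Ge}), and was developed for stable Hamiltonian structures, steady Euler flows and integrable Reeb flows in \cite{CV,Ca,GHS}.

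\textbf{Organization of this article.} Section \ref{sec:pre} translates the structure equations into a condition on the linearized Reeb flow, and collects the facts that we need from contact topology. Section \ref{sec:con} contains the construction and the proof of Theorem \ref{main}. In Section \ref{sec:ot} we identify the resulting contact structures and deduce Theorem \ref{thm:ot}. Theorem \ref{thm:obs} is proved in Section \ref{sec:obs}.

\section{Preliminaries}\label{sec:pre}

Manifolds are connected and oriented, contact structures are positive and cooriented, and angles take values in $\R/2\pi\Z$.

\subsection{Structure equations and twisting fields}

Let $\lambda$ be a contact form with Reeb field $R$, and let $\xi=\ker\lambda$. A dot denotes the Lie derivative along $R$. It maps sections of $\xi$ to sections of $\xi$, and it annihilates $d\lambda$.

\begin{definition}
A section $W$ of $\xi$ is \textbf{twisting} if the function $\tau=d\lambda(\dot W,W)$ is positive.
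\end{definition}

The next lemma recovers the curvature from the vertical direction and the flow, in the spirit of Foulon's formalism \cite{Fo}.

\begin{lemma}\label{lem:twist}
Let $W$ be twisting, and put $V=\tau^{-1/2}W$ and $H=-\dot V$. The coframe dual to $(R,H,V)$ is a generalized Finsler structure with $\omega_1=\lambda$, and its curvature is given by $\ddot V=-KV$. Every generalized Finsler structure arises in this way.
\end{lemma}

\begin{proof}
For the frame $(R,H,V)$ dual to a coframe, the equations \eqref{eq:cartan} read
$$[V,R]=H,\qquad [R,H]=KV,\qquad [H,V]=R+IH+JV.$$
The first one holds by the definition of $H$. We have $d\lambda(V,H)=d\lambda(\dot V,V)=1$, so the three fields are independent. Differentiating this identity gives $d\lambda(\ddot V,V)=0$. Hence $\ddot V=-KV$ for some function $K$, which is the second equation. The third follows from $\lambda([H,V])=d\lambda(V,H)=1$.

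Conversely, \eqref{eq:cartan} shows that $\omega_1$ is a contact form with Reeb field $R$, and that $d\omega_1(\dot V,V)=d\omega_1(V,H)=1$.
\end{proof}

By a \emph{frame} of $\xi$ we always mean a pair $e=(e_1,e_2)$ of sections such that $d\lambda(e_1,e_2)=1$. We say that $e$ is \textbf{positively curved} if $e_1$ is twisting and the associated function $K$ is positive. This is a local condition. Given a circle valued function $\varphi$, we write
$$e[\varphi]=(\cos\varphi\,e_1-\sin\varphi\,e_2,\ \sin\varphi\,e_1+\cos\varphi\,e_2)$$
for the frame turned clockwise by the angle $\varphi$. Note that $e[\varphi][\psi]=e[\varphi+\psi]$.

\begin{lemma}\label{lem:fast}
There is a universal constant $\delta>0$ with the following property. Let $e$ be a frame, and define a matrix $A$ by $\dot e_i=\sum_jA_{ij}e_j$. Suppose that $\rho=\dot\varphi$ is positive and that
\begin{equation}\label{eq:five}
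\frac{|A|}{\rho},\quad \frac{|\dot A|}{\rho^2},\quad \frac{|\ddot A|}{\rho^3},\quad \frac{|\dot\rho|}{\rho^2},\quad \frac{|\ddot\rho|}{\rho^3}
\end{equation}
are all smaller than $\delta$. Then $e[\varphi]$ is positively curved.
\end{lemma}

\begin{proof}
Let $W$ be the first vector of $e[\varphi]$. By the Leibniz rule, $\tau-\rho$ is linear in $A$, with trigonometric polynomials in $\varphi$ as coefficients. Therefore $K=d\lambda(\ddot V,\dot V)$ is a universal function of $\varphi,\rho,\dot\rho,\ddot\rho,A,\dot A,\ddot A$, continuous where $\tau>0$.

Multiplying the time derivative by a constant $c>0$ multiplies $\rho$ and $\tau$ by $c$ and $K$ by $c^2$, and it preserves the quotients in \eqref{eq:five}. So we may assume that $\rho=1$ at the point under consideration. If the five quotients vanish there, then $\tau$ and $K$ take the same values as for $A\equiv0$ and $\rho\equiv1$, namely $\tau=K=1$. The claim follows by continuity, since $\varphi$ ranges over a compact set.
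\end{proof}

In particular, if $A=0$ and $\rho>0$ is constant, then $\tau=\rho$ and $K=\rho^2$.

\subsection{Open books and Lutz twists}\label{ssec:ob}

Consider a thick torus $[r_0,r_1]\times T^2$ with oriented coordinates $(r,\theta,z)$, and a torus invariant form
$$\lambda=f(r)\,d\theta+g(r)\,dz.$$
The plane curve $(f,g)$ is the \textbf{profile} of $\lambda$. The contact condition is $\Delta=gf'-fg'>0$, which says that the profile turns clockwise around the origin. The Reeb field is
\begin{equation}\label{eq:reeb}
R=\frac{-g'\partial_\theta+f'\partial_z}{\Delta}.
\end{equation}
Where the profile runs along a straight line $uf+vg=1$, the Reeb field is the constant field $u\partial_\theta+v\partial_z$.

On a solid torus, where $(r,\theta)$ are polar coordinates, we require that near the core
\begin{equation}\label{eq:core}
(f,g)=\pm(r^2,\ g_0-\kappa r^2),\qquad g_0>0,\quad \kappa\in\R.
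\end{equation}
Then $\lambda$ extends over the core as a smooth contact form. Suppose that two such profiles agree near the boundary and turn through the same total angle. Interpolating linearly between their arguments and applying Gray's theorem, we see that they define isotopic contact structures.

\begin{proposition}[Giroux \cite{Gi}, Thurston--Winkelnkemper \cite{TW}]\label{prop:ob}
Every contact structure on a closed three-manifold $M$ is isotopic to the kernel of a form $\lambda_0$ with the following properties.
\begin{enumerate}
\item There is a solid torus $N=\{r\leq1\}$ with null-homologous core, on a neighborhood of which $\lambda_0$ is torus invariant. For $r>0$ its profile lies in the quadrant $f,g>0$. Near $r=1$ we have $f=1$ and $g<1$.
\item The manifold $M_0=M\setminus\operatorname{int}N$ has a fibration $\Theta:M_0\to S^1$ such that $d\Theta(R)>0$ and $\Theta=\theta$ near $\partial N$.
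\end{enumerate}
\end{proposition}

Indeed, the contact structure is supported by an open book with connected binding, so it is isotopic to the one given by the Thurston--Winkelnkemper construction. On the mapping torus $M_0$, this construction uses a form $\beta+C\,d\Theta$ with $C$ large. Here $d\beta$ is positive on the pages, and near the boundary $\beta$ is $dz$ times a positive function of $r$. We divide this form by $C$.

A positively transverse knot $\gamma$ has a neighborhood where the contact structure is given by a profile $(r^2,T)$, with $T>0$ constant. A (half) \textbf{Lutz twist} along $\gamma$ replaces it by a profile that agrees with it near the boundary, starts on the negative $g$-axis, and turns through an angle larger by $\pi$. The result is overtwisted. We will use the following facts.
\begin{itemize}
\item[(H1)] Every cooriented plane field on $M$ is homotopic to a contact structure \cite[Section 4.3]{Ge}. Overtwisted contact structures that are homotopic as plane fields are isotopic \cite{El}.
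\item[(H2)] Plane fields with zero Euler class fall into finitely many homotopy classes over the two-skeleton. Within one such class, the values of $d_3$ differ by integers and determine the homotopy class over $M$ \cite{Go}. We normalize $d_3=-1/2$ for the standard sphere.
\item[(H3)] A Lutz twist along a null-homologous knot $\gamma$ preserves the homotopy class over the two-skeleton. If the Euler class is zero, the twist adds $-\operatorname{sl}(\gamma)$ to $d_3$, where $\operatorname{sl}$ is the self-linking number. See \cite[Section 4.3]{Ge} and \cite{DGS,Et}.
\end{itemize}

\section{Positive curvature in closed three-manifolds}\label{sec:con}

By Lemma \ref{lem:twist}, our task is to find a contact form on $M$ with a global positively curved frame. We first construct such frames on thick tori and on solid tori. We then show how to pass from one homotopy class of frames on a torus to another, and finally we assemble the pieces.

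\subsection{Torus invariant blocks}

Let $\lambda$ be a torus invariant contact form. Every positive function $\sigma(r)$ gives a frame
\begin{equation}\label{eq:frame}
e_1=\sigma\,\partial_r,\qquad e_2=\frac{g\,\partial_\theta-f\,\partial_z}{\sigma\Delta}.
\end{equation}
A \textbf{weight} is a form $p=a\,d\theta+b\,dz$ with $a,b\in\Z$, which we also write as $p=(a,b)$. We call $e[a\theta+bz]$ a frame of weight $p$. We say that it is \textbf{standard} on a region where the profile is straight and $\sigma=1$. These notions are unchanged by a change of the coordinates $(\theta,z)$ in $SL_2(\Z)$.

\begin{lemma}\label{lem:block}
Let $\lambda$ be a torus invariant contact form on a thick torus or a solid torus, whose profile is straight near the boundary. Let $p=(a,b)$ be a weight. For a solid torus, assume that $a=\pm1$, with the same sign as in \eqref{eq:core}. Then there is a smooth frame of weight $p$ which is standard near the boundary. If $p(R)>0$ on every torus $\{r=\mathrm{const}\}$, this frame can be chosen positively curved.
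\end{lemma}

\begin{proof}
We start at the core of the solid torus. After replacing $(\theta,z)$ by $(-\theta,-z)$ if necessary, the sign in \eqref{eq:core} is positive and $a=1$. Near the core we have $\Delta=2g_0r$, and we take $\sigma=(g/2g_0)^{1/2}$. Then $e$ is $\sigma$ times the lift to $\xi$ of the polar frame $(\partial_r,r^{-1}\partial_\theta)$. Hence $e[\theta]$ is $\sigma$ times the lift of the Cartesian frame of the disk, and $e[\theta+bz]$ is smooth across the core. Any extension of $\sigma$ which equals $1$ near the boundary proves the first claim.

For the second claim, note that $\dot e_2=0$ and $\dot e_1=-\sigma\,\partial_rR$. The latter field is tangent to $\xi$ and to the tori. Thus
$$\dot e_1=\sigma^2q(r)\,e_2,$$
where $q$ does not depend on $\sigma$ and vanishes where the profile is straight. The support of $q$ avoids the core and the boundary, so we can choose the extension of $\sigma$ with $\sigma^2|q|<\delta\,p(R)$.

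Both $A$ and $\rho=p(R)$ are constant along the flow, so Lemma \ref{lem:fast} applies away from the core. Near the core $\tau=\rho$ and $K=\rho^2$ are positive constants, and by continuity they keep these values on the core.
\end{proof}

\begin{remark}\label{rem:corners}
By \eqref{eq:reeb}, the two conditions that we need on a profile are
$$gf'-fg'>0,\qquad bf'-ag'>0.$$
They are open, and convex in the velocity $(f',g')$. Hence, if they hold along each side of a polygonal curve, they still hold after rounding its corners. We will describe profiles by polygonal curves, and this rounding is always understood.
\end{remark}

\subsection{Changing the weight}

Lemma \ref{lem:block} fills a solid torus only when the weight takes the value $\pm1$ on the meridian. The following lemma is the main step of the construction. Determinants are taken in the basis $(\partial_\theta,\partial_z)$.

\begin{lemma}[Weight Change Lemma]\label{lem:weight}
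Let $\lambda$ be a torus invariant contact form on $U=[r_0,r_1]\times T^2$ with straight profile. Assume that $R$ is a positive multiple of a primitive integer vector $F$, and let $p$ be a weight with $p(F)>0$. Choose $n\geq0$ distinct Reeb orbits in the interior of $U$.

Then one can perform Lutz twists in arbitrarily thin tubes around these orbits, so that the new contact form has a positively curved frame on $U$ which is
\begin{itemize}
\item standard of weight $p$ near $r=r_1$,
\item standard of weight $p+2n\det(\,\cdot\,,F)$ near $r=r_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Change $(\theta,z)$ by an element of $SL_2(\Z)$ to coordinates $(x,y)$ with $F=\partial_y$. Then $\lambda=f(r)\,dx+T\,dy$, where $f'>0$ and $T>0$ is constant. The two weights become $(a,w)$ and $(a+2n,w)$, with $w=p(F)>0$. The orbit space is the annulus $B=[r_0,r_1]\times S^1$, with the area form $f'dr\wedge dx$.

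\emph{The tubes.} Around the $n$ chosen points of $B$, take small disjoint disks $D_i$ with polar coordinates $(s,\vartheta)$ in which the area form is $d(s^2d\vartheta)$. On $D_i$ we can write $f\,dx-s^2d\vartheta=T\,dh_i$ for a function $h_i$. With $y_i=y+h_i$, we get
$$\lambda=s^2d\vartheta+T\,dy_i\qquad\text{on } D_i\times S^1.$$
We replace the profile $(s^2,T)$ by a polygonal profile $(\tilde f,\tilde g)$. It goes from $(0,-w)$ to $(-1,T)$, then runs to the right along the line $\tilde g=T$, and agrees with $(s^2,T)$ near $\partial D_i$. Both sides turn clockwise. Near $s=0$ we parametrize it as in \eqref{eq:core}, with the negative sign. This modification is a Lutz twist.

On the tube we use the weight $-d\vartheta+w\,dy_i$. It is positive on the new Reeb field exactly when $w\tilde f+\tilde g$ has positive derivative. Along the first side this function increases from $-w$ to $-w+T$. Along the second side it increases because $w>0$. So Lemma \ref{lem:block} gives a positively curved frame
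$$e^{(i)}[-\vartheta+wy_i]$$
on the tube, where $e^{(i)}$ is the frame \eqref{eq:frame} in the coordinates $(s,\vartheta,y_i)$.

\emph{The complement of the tubes.} Let $P=B\setminus\bigcup_i\operatorname{int}D_i$. On $P\times S^1$ the contact form is unchanged and $R=\partial_y/T$. Near the boundary of $P\times S^1$, all the frames that we have prescribed are of the form $E[wy]$, where $E$ is invariant under $\partial_y$:
$$
E=\begin{cases}
e[ax] & \text{near } r=r_1,\\
e[(a+2n)x] & \text{near } r=r_0,\\
e^{(i)}[-\vartheta+wh_i] & \text{near } \partial D_i\times S^1.
\end{cases}
$$
By projection, invariant frames of $\xi$ correspond to frames of area one on $P$. Since $SL_2(\R)$ is homotopy equivalent to a circle and $P$ is connected, $E$ extends over $P$ if its total winding number along $\partial P$ is zero.

We measure winding numbers relative to $(\partial_r,\partial_x)$, using the boundary orientation of $\partial P$. The circle $r=r_1$ is oriented by $\partial_x$ and contributes $-a$. The circle $r=r_0$ is oriented by $-\partial_x$ and contributes $a+2n$. Going counterclockwise around $D_i$, the polar frame $e^{(i)}$ winds once, and the rotation $[-\vartheta]$ adds a second turn. The real valued function $h_i$ adds nothing. As a part of $\partial P$ this circle has the opposite orientation, so it contributes $-2$. The total is
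$$-a+(a+2n)-2n=0.$$
Thus $E$ extends to an invariant frame on $P\times S^1$. For this frame $A=0$, and $\varphi=wy$ has $\dot\varphi=w/T>0$. By Lemma \ref{lem:fast}, the frame $E[wy]$ is positively curved. Together with the frames on the tubes, it gives the required frame on $U$.
\end{proof}

\subsection{Gluing the blocks}\label{ssec:glue}

Let $\xi_0=\ker\lambda_0$ be as in Proposition \ref{prop:ob}, and assume that it has a global frame $\varepsilon$. Fix an integer $j\geq0$. Any value of $j$ serves for Theorem \ref{main}, and we will vary it in Section \ref{sec:ot}.

By Lemma \ref{lem:block}, there is a smooth frame of weight $(1,0)$ on $N$. Any other frame on $N$ differs from it, up to homotopy, by a rotation $[bz]$ with $b\in\Z$. After a homotopy, we may therefore assume that $\varepsilon$ is standard of weight $(1,b)$ near $\partial N$.

\emph{The mapping torus.} On $M_0$ we keep the form $\lambda_0$ and take the frame $\varepsilon[2n\Theta]$, with $n$ a positive integer. Here $\rho=2n\,d\Theta(R)$, while the matrix $A$ of $\varepsilon$ does not depend on $n$. Since $M_0$ is compact and $d\Theta(R)>0$, the quotients \eqref{eq:five} tend uniformly to zero as $n\to\infty$. We fix $n$ so large that $\varepsilon[2n\Theta]$ is positively curved and $2n+1>b$. Note that $n$ does not depend on $j$. Near $\partial N$ this frame is standard of weight
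$$p_3=(2n+1,\ b).$$

\emph{A new profile in the solid torus.} The profile of $\lambda_0$ ends, at $r=1$, at a point $(1,g_1)$ with $0<g_1<1$. Choose $c\in(g_1,1)$ and a number $\kappa>\max(0,2n+2j-b)$. We replace the profile in $N$, keeping it near $r=1$, by the polygonal curve with consecutive vertices
$$(0,\,2+c+2\kappa),\qquad (2,\,2+c),\qquad (2,\,1+c),\qquad (1,\,c),\qquad (1,\,g_1).$$
Its four sides $S_1,\dots,S_4$, numbered from the core outwards, all turn clockwise. The lines containing them and the directions of their Reeb fields are as follows.
$$
\begin{array}{c|c|c}
\text{side} & \text{line} & R \text{ is a positive multiple of}\\ \hline
S_1 & \kappa f+g=2+c+2\kappa & \kappa\,\partial_\theta+\partial_z\\
S_2 & f=2 & \partial_\theta\\
S_3 & f-g=1-c & \partial_\theta-\partial_z\\
S_4 & f=1 & \partial_\theta
\end{array}
$$
Let $U_2$ and $U_3$ be thick tori given by closed intervals inside the straight parts of $S_2$ and $S_3$.

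\emph{The frame in the solid torus.} We proceed from the boundary to the core.
\begin{enumerate}
\item We have $p_3(\partial_\theta)=2n+1>0$ and $p_3(\partial_\theta-\partial_z)=2n+1-b>0$. By Remark \ref{rem:corners} and Lemma \ref{lem:block}, there is a positively curved frame of weight $p_3$ between $\partial N$ and $U_3$.
\item On $U_3$ we apply Lemma \ref{lem:weight} with $F=\partial_\theta-\partial_z$ and $n$ orbits. Since $\det(\,\cdot\,,F)=-d\theta-dz$, the weight on the inner side is
$$p_2=(1,\ b-2n).$$
\item We have $p_2(\partial_\theta-\partial_z)=2n+1-b>0$ and $p_2(\partial_\theta)=1$. Lemma \ref{lem:block} gives a positively curved frame of weight $p_2$ between $U_3$ and $U_2$.
\item On $U_2$ we apply Lemma \ref{lem:weight} with $F=\partial_\theta$ and $j$ orbits, chosen at distinct values of $z$. Since $\det(\,\cdot\,,F)=-dz$, the weight on the inner side is
$$p_1=(1,\ b-2n-2j).$$
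\item We have $p_1(\partial_\theta)=1$ and $p_1(\kappa\,\partial_\theta+\partial_z)=\kappa+b-2n-2j>0$. The profile starts on the positive $g$-axis, so Lemma \ref{lem:block} gives a positively curved frame of weight $p_1$ on the remaining solid torus.
\end{enumerate}
Near each torus where two pieces meet, both frames are standard of the same weight, and so they coincide. We have constructed a contact form $\lambda^{(j)}$ on $M$ with a smooth global frame which is positively curved. On $M_0$, the form is $\lambda_0$ and the frame is $\varepsilon[2n\Theta]$.

\subsection{Proof of Theorem \ref{main}}

Every spin structure on $M$ is induced by a trivialization of $TM$, because $\pi_2(SO(3))=0$. By (H1) and Proposition \ref{prop:ob}, this trivialization is homotopic to one of the form $(R,\varepsilon_1,\varepsilon_2)$, with $\lambda_0$ and $\varepsilon$ as in Subsection \ref{ssec:glue}. The construction there and Lemma \ref{lem:twist} give a generalized Finsler structure with $K>0$ that induces the orientation of $M$.

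Over $M_0$, the new trivialization $(R,V,H)$ differs up to homotopy from the old one by a rotation of angle $2n\Theta$. Since $2n$ is even, this map $M_0\to SO(3)$ is null-homotopic. So the two spin structures agree on $M_0$. They agree on $M$, because the restriction $H^1(M;\Z/2)\to H^1(M_0;\Z/2)$ is injective.

Finally, fix a real analytic structure on $M$. Approximate the contact form and the twisting field, in the $C^\infty$ topology, by an analytic form $\lambda$ and an analytic vector field $Y$. Then $Y-\lambda(Y)R$ is an analytic section of $\ker\lambda$ close to the twisting field. The conditions $\tau>0$ and $K>0$ are open, so Lemma \ref{lem:twist} yields an analytic structure with the same properties. \qed

\section{Realization of overtwisted contact structures}\label{sec:ot}

In this section we compute the homotopy class of $\xi^{(j)}=\ker\lambda^{(j)}$.

\begin{proposition}\label{prop:d3}
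The contact structures $\xi^{(j)}$ are overtwisted and homotopic to $\xi_0$ over the two-skeleton. Moreover, $d_3(\xi^{(j)})=d_3(\xi^{(0)})+j$.
\end{proposition}

\begin{proof}
The polygonal profile of Subsection \ref{ssec:glue} stays in the first quadrant. Hence, before the Lutz twists, it defines a contact structure isotopic to $\xi_0$. The $n$ orbits chosen in $U_3$ are homologous to minus the core of $N$, so they are null-homologous. Twisting along them gives an overtwisted structure, which by (H3) is homotopic to $\xi_0$ over the two-skeleton. Changing $\kappa$ only changes this structure by an isotopy, so it is isotopic to $\xi^{(0)}$.

The remaining $j$ orbits bound disjoint meridian disks $\{z=\mathrm{const}\}$ which do not meet $U_3$. If the tubes are thin, each disk also misses the tubes around the other orbits. On such a disk the contact form restricts to $f\,d\theta$, with $f>0$ for $r>0$. The characteristic foliation therefore has a single singular point, which is positive and elliptic. Thus each of these orbits is null-homologous and has self-linking number $-1$ at the moment when we twist along it. We conclude by applying (H3) $j$ times.
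\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ot}]
By (H1) and (H2), we can choose a contact structure $\xi_0$ in each of the finitely many homotopy classes over the two-skeleton with zero Euler class. Each $\xi_0$ is a trivial bundle, so the construction applies to it. Let $d(M)$ be the largest of the resulting numbers $d_3(\xi^{(0)})$.

Let $\xi$ be overtwisted, with $e(\xi)=0$ and $d_3(\xi)\geq d(M)$. By (H2) and Proposition \ref{prop:d3}, it is homotopic to $\xi^{(j)}$ for one of the chosen $\xi_0$ and some $j\geq0$. By (H1) the two structures are isotopic, and we transport the coframe by the isotopy.
\end{proof}

\begin{example}
One can take $d(S^3)=1/2$. Use the open book of the standard sphere whose page is a disk, so that $M_0=D^2\times S^1$ and $R=\partial_\theta$ there. The frame $e[z]$ has winding number zero along the boundary of the page, so it extends to an invariant frame $E$ on $M_0$. Then $E[\theta]$ has $K=1$ on $M_0$ and weight $(1,1)$ near $\partial N$. We can therefore take $n=0$, omit the side $S_3$, and place $S_2$ on the line $f=1$. For $j\geq1$ we obtain the overtwisted structure with $d_3=j-1/2$.
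\end{example}

We do not know whether any overtwisted structure on $S^3$ with $d_3\leq-1/2$ is realized.

\section{An obstruction for tight contact structures}\label{sec:obs}

In this last section no assumption is made on the sign of $K$.

\subsection{Indices of closed orbits}

For a Finsler surface, the Conley--Zehnder index of a nondegenerate closed geodesic is a Morse index, so it is nonnegative. This conclusion persists without a base surface. Finer estimates under curvature bounds can be found in \cite{HP,FMV}.

\begin{lemma}\label{lem:cz}
Suppose that a contact structure $\xi$ on a closed manifold is realized by a generalized Finsler structure. Then $\xi$ has a nondegenerate contact form and a global trivialization in which every closed Reeb orbit has nonnegative Conley--Zehnder index.
\end{lemma}

\begin{proof}
Let $W$ be twisting for $\lambda$. It is also twisting for $-\lambda$, so the coorientation plays no role. It remains twisting for $h\lambda$ when the function $h$ is $C^2$-close to $1$. Since nondegenerate forms are dense, we may assume that $\lambda$ is nondegenerate.

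Trivialize $\xi$ by the frame $(V,H)$ of Lemma \ref{lem:twist}. A vector $uV+vH$ transported by the linearized flow satisfies
$$\dot u=-Kv,\qquad \dot v=u.$$
Hence it can cross the axis $v=0$ only counterclockwise. In particular, the solution starting at $(1,0)$ has turned through a positive angle at every positive time.

We now use the description of the index in \cite[Appendix]{HWZ}. Along a closed orbit, the numbers of turns of the nonzero solutions form an interval of length less than $1/2$. The index is $2k$ if this interval contains the integer $k$, and $2k+1$ if it lies in $(k,k+1)$. Our interval contains a positive number, so $k\geq0$ in both cases.
\end{proof}

\subsection{Non-existence on Brieskorn spheres}

The manifold $\Sigma=\Sigma(a_1,a_2,a_3)$ is the link of the singularity $z_1^{a_1}+z_2^{a_2}+z_3^{a_3}=0$, and its canonical contact structure $\xi$ is the field of complex tangencies. It is filled by the Milnor fiber $X$, a simply connected Stein domain with $c_1(X)=0$. The positive equivariant symplectic homology $SH^{+,S^1}_*(X;\Q)$ is thus graded by the integers. Since $H^1(\Sigma;\Z)=0$, the bundle $\xi$ has a unique trivialization up to homotopy, and this trivialization computes the grading. We use two known descriptions of this homology.
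\begin{itemize}
\item[(S1)] For every nondegenerate contact form defining $\xi$, it is the homology of a complex generated by the good closed Reeb orbits, graded by their Conley--Zehnder indices \cite{BO,Gu}.
\item[(S2)] The weighted circle action on $\Sigma$ is a Reeb flow for $\xi$, and it gives a spectral sequence converging to $SH^{+,S^1}_*(X;\Q)$ \cite[Section 5]{KvK}. The first page has one summand for each period and each component $S$ of the set of points with that period. This summand is $H_*(S/S^1;\Q)$, with degrees raised by $\mu(S)-\frac12\dim(S/S^1)$, where $\mu$ is the Robbin--Salamon index. The $m$-fold covers of the principal orbits have index $m\mu_P$, where
$$\mu_P=2a_1a_2a_3\Big(\frac1{a_1}+\frac1{a_2}+\frac1{a_3}-1\Big).$$
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
The contact manifold $\Sigma(2,3,5)$ is the quotient of the standard sphere by a finite subgroup of $SU(2)$. A suitably scaled invariant coframe of $SU(2)$ satisfies \eqref{eq:cartan} with $I=J=0$ and $K=1$. It descends to the quotient and realizes $\xi$.

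For every other pairwise coprime triple we have $\sum 1/a_i<1$, so the even integer $\mu_P$ is at most $-2$. There are two kinds of summands in (S2). At the $m$-th multiple of the principal period, $S/S^1$ is a two-sphere, which contributes in degrees $m\mu_P\pm1$. At any other period, $S$ is a single exceptional orbit. Its linearized return map is a nontrivial rotation, so its index is odd.

The whole first page thus lies in odd total degree, and all differentials vanish. In particular $SH^{+,S^1}_*(X;\Q)$ is nonzero in the negative degree $\mu_P-1$. By (S1), every nondegenerate contact form for $\xi$ has a closed orbit of negative index. Lemma \ref{lem:cz} then shows that $\xi$ is not realized.
\end{proof}

\end{document}
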